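\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\cc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\langle\omega\rangle}

\begin{document}

\title{\Large\bf An optimal Markov theorem for handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen the Markov theorem of H\"aring-Oldenburg and Lambropoulou for oriented links in a
handlebody of genus $g\geq 2$. Their stabilization may occur at any height of a braid in $B_{g,n}$,
so it is an infinite family of moves. We show that, as in $S^3$, conjugations and two explicit
stabilizations at the end of the braid are enough. The two stabilizations add $g$ strands in total,
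and we prove that neither their number nor this total can be lowered. If one conjugates by the
crossings $\sigma_i$ only, then $g+1$ particular cases of the original stabilization suffice, and
$g$ do not. We also determine all conjugations that preserve the isotopy class of every closure.
\end{abstract}

\section{Introduction}

Markov's theorem expresses isotopy of oriented links in $S^3$ through conjugation in the braid groups
and the two stabilizations $\beta\sim\beta\sigma_n$ and $\beta\sim\beta\sigma_n^{-1}$, see \cite{B}.
A theorem of the same shape holds in the solid torus \cite{L1}. For knot complements and closed
3-manifolds there are the theorems of Lambropoulou and Rourke \cite{LR1,LR2}, based on the $L$-moves.
Our subject is the handlebody $H_g=\Sigma\times[0,1]$, where $\Sigma$ is a disc with $g\geq2$ holes.
Its braids are the \emph{mixed braids}, those elements of $B_{g+n}$ whose first $g$ strands form the
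identity braid. These $g$ strands are called \emph{fixed} and the other $n$ \emph{moving}. The mixed
braids form a group $B_{g,n}$, see \cite{L2}, and closing the moving strands gives a link in $H_g$.

H\"aring-Oldenburg and Lambropoulou \cite{HL} proved that every oriented link in $H_g$ is such a
closure, and that isotopy corresponds to conjugation by the crossings $\sigma_i$ together with the
move $\beta_1\beta_2\sim\beta_1\sigma_n^{\pm1}\beta_2$. They also found that, contrary to a conjecture
of Sossinsky \cite{S}, conjugation by a general mixed braid changes the link. So $\beta_2$ cannot be
conjugated away, and the theorem contains a separate stabilization
$\beta\sim\beta\cdot\beta_2^{-1}\sigma_n^{\pm1}\beta_2$ for every $\beta_2$. In this form it is
surveyed in \cite{L3}, and it underlies the link homology of Rose and Tubbenhauer \cite{RT}. Markov
theorems for other presentations have been given by Cavicchioli and Lambropoulou for plats in $H_g$
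\cite{CL} and by Ballinger and Conners for oriented tangles \cite{BC}. We know of no earlier reduction
of the stabilizations of \cite{HL} to a finite list.

In this paper we give such a reduction and we prove that it is optimal. In Section 2 we recall the
theorem of \cite{HL} (Theorem 1), on which we build, and we describe stabilizations by arcs in a disc.
In Section 3 we slide these arcs over one another and obtain a geometric Markov theorem with only two
stabilizations (Theorem 2). Section 4 contains two algebraic versions. The first has the classical
shape: conjugations, and two moves $\beta\sim\beta s_n$ and $\beta\sim\beta s'_n$, which add $1$ and
$g-1$ strands (Theorem 3). The second keeps the conjugations of Theorem 1 and retains just $g+1$ of
its stabilizations (Theorem 4). In Section 5 we find all the allowed conjugations (Theorem 5). In
Section 6 we show that any system of moves $\beta\sim u_n\beta v_n$, uniform in $n$, needs at least two
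stabilizations and at least $g$ added strands, and that the number $g+1$ in Theorem 4 is also sharp
(Theorem 6). Section 7 draws the consequence for Markov functionals.

Two of our tools have familiar models. Stabilization along an arc is the braid counterpart of plumbing
a Hopf band to an open book, as in \cite{GG}, and our induction on arcs is a surgery of the kind used
by Hatcher for arc complexes \cite{H}.

\section{Mixed braids and arcs}

Throughout, $g\geq2$. Let $V\subset D$ be two round discs in $\mathbb C$ centred at $0$, and let $A$
be the closed annulus between their boundaries. Choose real points $q_1<\dots<q_g$ inside $V$, and real
points $p_1<p_2<\cdots$ inside $A$, to the right of $V$. Put
\[ Q=\{q_1,\dots,q_g\},\qquad P_n=\{p_1,\dots,p_n\},\qquad \Gamma=[q_1,q_g]. \]
The surface $\Sigma$ is $D$ with small open discs about the $q_i$ removed.

For a finite non-empty set $P$ in the interior of $A$, consider the mapping classes of $(D,Q\cup P)$
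relative to $\partial D$. Let $B(P)$ be the group of those that fix every $q_i$ and become trivial
when $P$ is forgotten. Then $B(P_n)=B_{g,n}$. Homeomorphisms act on the right, and positive half twists
are anticlockwise. The generator $\sigma_k$ of $B_{g,n}$ is the positive half twist along
$[p_k,p_{k+1}]$. The generator $a_i$ pushes $p_1$ through the upper half-plane towards $q_i$, once
anticlockwise round $q_i$, and back. Besides the braid relations we shall use the relations
\begin{equation}\label{rel}
a_i\sigma_k=\sigma_ka_i\quad(k\geq2),\qquad
a_i(\sigma_1a_r\sigma_1^{-1})=(\sigma_1a_r\sigma_1^{-1})a_i\quad(r<i)
\end{equation}
of \cite{L2,HL}. The element $\omega=a_1\cdots a_g$ pushes $p_1$ once round $V$. We write
\[ \lambda_n=\sigma_{n-1}\cdots\sigma_1,\qquad \theta_n=\sigma_{n-1}^{-1}\cdots\sigma_1^{-1},\qquad
K_n=\langle\omega,\sigma_1,\dots,\sigma_{n-1}\rangle, \]
with $\lambda_1=\theta_1=1$. Thus $K_n$ is the image in $B_{g,n}$ of the braid group of the annulus
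$A$. Strands run downwards. The \emph{closure} $\widehat\beta\subset H_g$ of $\beta\in B_{g,n}$ is
formed with $n$ \emph{closing arcs}, which run upwards on the right of the braid, close to
$\partial D\times[0,1]$.

\begin{thm}[H\"aring-Oldenburg and Lambropoulou, Theorem 5 of \cite{HL}]
Two mixed braids have isotopic closures in $H_g$ if and only if they are related by conjugations by
the $\sigma_i$ and by Markov moves $\beta_1\beta_2\sim\beta_1\sigma_n^{\pm1}\beta_2$, where
$\beta_1,\beta_2\in B_{g,n}$.
\end{thm}

By Lemma 3 of \cite{HL}, conjugation by $\omega$ also preserves the isotopy class of the closure.
Hence so does conjugation by any element of $K_n$, which we call \emph{$K$-conjugation}.

\begin{defn}
A homeomorphism of $D$ is \emph{admissible} if it is the identity on $V$. It need not fix
$\partial D$ pointwise.
\end{defn}

If $f$ is admissible and preserves $P_n$, then conjugation by $f$ is a $K$-conjugation. Indeed,
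altering $f$ in a thin collar of $\partial D$ does not change this conjugation. After such an alteration
$f$ fixes $\partial D$, and $f|_A$ is isotopic to the identity relative to $\partial A$ once $P_n$ is
forgotten. Then $f$ is a braid in $A$. Consequently, if we carry $P$ to $P_n$ by an admissible
homeomorphism, every element of $B(P)$ becomes a mixed braid, well defined up to $K$-conjugation. We
make this identification from now on.

\begin{defn}
An \emph{arc for $P$} is an embedded oriented arc that starts on $\partial D$, ends at a point of $P$,
and otherwise avoids $\partial D\cup Q\cup P$. A \emph{family} $\cc$ is a finite set of disjoint arcs
$c$, each with a sign $\eps_c$. On each of them choose a \emph{new point}, before the arc first enters
$V$, and let $R$ be the set of new points. Let $h_c$ be the positive half twist along the part of $c$
between its new point and its end, and put $h_\cc=\prod h_c^{\eps_c}$. Represent $\beta\in B(P)$ by a
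homeomorphism that is the identity near the subarcs joining $\partial D$ to $R$. This adds straight
strands to $\beta$ at the points of $R$. The \emph{stabilization of $\beta$ along $\cc$} is
$\beta h_\cc\in B(P\cup R)$.
\end{defn}

Two choices of new points differ by an admissible homeomorphism that slides them along the arcs. So,
up to $K$-conjugation, the stabilization depends only on $\beta$ and on the isotopy class of $\cc$
relative to $\partial D\cup Q\cup P$. If $c_0$ is the real segment from $\partial D$ leftwards to
$p_n$, and $\alpha\in B_{g,n}$, then $h_{c_0\alpha}=\alpha^{-1}\sigma_n\alpha$. Therefore \emph{the
Markov move of Theorem 1 is the stabilization of $\beta_1\beta_2$ along the arc $c_0\beta_2$.}

\begin{defn}
For $1\leq i\leq j\leq g$ let $\kappa_{i,j}$ be the oriented arc in $V$ that descends vertically from
$\partial V$ just left of $q_i$, runs below $q_i,\dots,q_j$, and ascends vertically to $\partial V$
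just right of $q_j$. An arc for $P$ has \emph{type $[i,j]$} if, after an isotopy, its intersection with
$V$ is the oriented arc $\kappa_{i,j}$. It has \emph{type $0$} if, after an isotopy, it misses $V$.
\end{defn}

\begin{rem}
Expand a thin neighbourhood of $\Gamma$ to $V$. This shows that an arc missing $\Gamma$ has type $0$.
It also shows that an arc crossing $\Gamma$ just once, between $q_j$ and $q_{j+1}$, has type $[1,j]$
if it crosses upwards and type $[j+1,g]$ if it crosses downwards.
\end{rem}

\begin{rem}
The arcs $c_0\lambda_n$ and $c_0\theta_n$ reach $p_1$ from the right, passing respectively above and
below $p_2,\dots,p_n$. Applying $a_i$ prolongs them along its loop. So $c_0\lambda_na_i$ and
$c_0\theta_na_i$ have type $[i,i]$.
\end{rem}

\begin{defn}
Let $3\leq k\leq g+1$. Consider a family $c_1,c_k,c_{k+1},\dots,c_g$ for $P$ with
$c_i\cap V=\kappa_{i,i}$, in which $c_1$ is positive and the other arcs are negative. The initial
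segments of the arcs, from $\partial D$ to $\partial V$, cut $A$ into \emph{sectors}. The \emph{main
sector} is the one containing the end of $c_1$. The family is a \emph{$k$-fan} if all points of $P$
that are not ends of its arcs lie in the main sector.
\end{defn}

Each sector contains the end of exactly one arc. The main sector lies on the left of the initial
segment of $c_1$ and, if $k\leq g$, on the right of that of $c_k$. (Left and right of an arc refer to
its orientation.) A $3$-fan has $g-1$ arcs, and a $(g+1)$-fan is a single positive arc of type $[1,1]$.

\begin{lem}
Let $\cc$ and $\cc'$ be two arcs of the same type and sign, or two $k$-fans, for sets $P$ and $P'$ of
equal cardinality. Up to $K$-conjugations before and after, every stabilization along $\cc'$ is a
stabilization along $\cc$.
\end{lem}

\begin{proof}
After an isotopy $\cc$ and $\cc'$ agree in $V$. Cut $A$ along the parts of the arcs that lie in it. We
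get an annulus for type $0$, and otherwise one disc for each arc. Corresponding pieces contain equally
many marked points. So the identity of $V$ extends to a homeomorphism of $D$ taking $(P,\cc)$ to
$(P',\cc')$, and this homeomorphism is admissible.
\end{proof}

\section{A geometric Markov theorem with two stabilizations}

In this section $\sim$ denotes the equivalence relation generated by $K$-conjugation, stabilization
along negative arcs of type $[2,2]$, and stabilization along $3$-fans.

\begin{defn}
A family $\cc$ is \emph{good for $P$} if $\beta\sim\beta h_\cc$ for all $\beta\in B(P)$. An arc is
\emph{$\eps$-good} if it is good when given the sign $\eps$.
\end{defn}

New good arcs are produced by the following lemma.

\begin{lem}[Sliding lemma]
Let $\cc$ be a family for $P$, and let $c$ be an arc for $P$ whose starting point is not on $\cc$.
Take their new points $R$ and $r$ close to $\partial D$. Suppose that $\cc$ is good both for $P$ and
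for $P\cup\{r\}$. If the arc $c^*=c\,h_\cc$ is $\eps$-good for $P\cup R$, then $c$ is $\eps$-good for
$P$.
\end{lem}

\begin{proof}
The homeomorphism $h_\cc$ is the identity near the subarc from $\partial D$ to $r$, and $h_c$ is the
identity near the subarcs from $\partial D$ to $R$. Also $h_{c^*}=h_\cc^{-1}h_ch_\cc$. Hence
\[ \beta\ \sim\ \beta h_\cc\ \sim\ \beta h_\cc h_{c^*}^{\eps}\ =\ \beta h_c^\eps h_\cc\ \sim\
\beta h_c^\eps . \qedhere \]
\end{proof}

Usually $c$ will meet $\cc$ only at its end $p$, which is also the end of an arc $c'$ of $\cc$, of
sign $\delta$ say. Then $c^*=c\,h_{c'}^\delta$. This arc follows $c$ almost to $p$, goes round $p$ on a
small circle until it meets $c'$, and follows $c'$ backwards to the new point of $c'$. On leaving $c$
it turns right if $\delta=+1$ and left if $\delta=-1$. In particular we have the

\medskip
\noindent\textbf{Cancellation rule.} \emph{Suppose that final portions of $c$ and $c'$ are parallel,
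and that $c'$ lies on the right of $c$ if $\delta=+1$, on the left if $\delta=-1$. Then these two
portions are removed from $c^*$ by an isotopy.}
\medskip

\begin{thm}[Geometric version]
Two mixed braids have isotopic closures in $H_g$ if and only if they are related by $K$-conjugations,
stabilizations along negative arcs of type $[2,2]$, and stabilizations along $3$-fans.
\end{thm}

\begin{proof}
By Remark 2 and Lemma 1, a stabilization along an arc of type $[i,i]$ is a Markov move up to
$K$-conjugations. A stabilization along a fan is a succession of these. So our moves preserve the
isotopy class of the closure. For the converse it suffices, by Theorem 1, to show that every arc is
good with both signs.

In Steps 1--5 all statements concern sets with $|P|\geq g-1$. Fans exist for such sets, and Lemma 2
never leads to a smaller set. By Lemma 1 it is enough to treat one arc of a given type, or one $k$-fan,
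for each cardinality. In Steps 1--3 the family $\cc$ is a fan and $c$ starts in its main sector. Then
$\cc$ is also a fan for $P\cup\{r\}$, as Lemma 2 requires.

\smallskip
\emph{Step 1. Arcs of type $[2,j]$ are $(-)$-good, for $2\leq j\leq g$.}
For $j=2$ this is given. Let $j\geq3$ and take a $3$-fan $\cc$. Let $c$ run from $\partial D$ through
the main sector to $V$, descend on the left of $q_2$, and pass below $q_2$ and below
$\kappa_{3,3},\dots,\kappa_{j-1,j-1}$. From a point below $q_j$ onwards let it run parallel to $c_j$,
on the right of $c_j$, to the end of $c_j$. This arc has type $[2,j]$ and meets $\cc$ only at its end.
Since $c_j$ is negative and lies on the left of $c$, the parallel portions cancel. Thus $c^*$ passes
below $q_2,\dots,q_{j-1}$ and leaves $V$ upwards on the left of $q_j$. It has type $[2,j-1]$, and we
conclude by Lemma 2 and induction on $j$.

\smallskip
\emph{Step 2. Arcs of type $0$ are $(-)$-good.}
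Take a $3$-fan. Let $c$ run inside the main sector from $\partial D$ to the end of $c_1$, meeting the
fan nowhere else. Then $c^*$ crosses $\Gamma$ once, between $q_1$ and $q_2$, in the direction opposite
to $c_1$. By Remark 1 it has type $[2,g]$, so Step 1 and Lemma 2 apply.

\smallskip
\emph{Step 3. Arcs of type $[k,k]$ are $(-)$-good for $k\geq2$, and arcs of type $[1,1]$ are
$(+)$-good.}
Let $3\leq k\leq g$ and suppose that $k$-fans are good, as they are for $k=3$. Take a $k$-fan $\cc$,
and let $c$ be a parallel copy of $c_k$ on its right, with the same end. It starts in the main sector,
and by the cancellation rule $c^*$ has type $0$. By Step 2 and Lemma 2, arcs of type $[k,k]$ are
$(-)$-good. Now remove $c_k$ from $\cc$. The sector containing its end merges with the main sector, so
what remains is a $(k+1)$-fan $\cc'$. It is good, because
\[ \beta h_{\cc'}\ \sim\ \beta h_{\cc'}h_{c_k}^{-1}\ =\ \beta h_\cc\ \sim\ \beta . \]
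By induction we arrive at the $(g+1)$-fans, which are the positive arcs of type $[1,1]$.

\smallskip
\emph{Step 4. Arcs that cross $\Gamma$ at most once are good with both signs.}
Repeat the construction of Step 1, descending on the left of $q_i$, with $\cc$ a single negative arc of
type $[j,j]$, where $i<j$. It shows that arcs of type $[i,j]$ are $\eps$-good if arcs of type $[i,j-1]$
are. Hence, for $1\leq j<g$, type $[1,j]$ is $(+)$-good and type $[j+1,g]$ is $(-)$-good. Next repeat
Step 2 with $\cc$ a single negative arc of type $[2,g]$. This time $c^*$ has type $[1,1]$, so type $0$
is also $(+)$-good. Finally, let $c$ cross $\Gamma$ once. By Remark 1, all arcs of its type are
$\delta$-good for some sign $\delta$. Let $\cc$ be a parallel copy of $c$ with sign $\delta$, placed on
the side demanded by the cancellation rule. Then $c^*$ has type $0$, so $c$ is good with both signs.

\smallskip
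\emph{Step 5. All arcs are good with both signs.}
Let $c$ cross $\Gamma$ transversely $N\geq2$ times. We use induction on $N$, for all sets $P$ at once.
The crossings divide $c$ into consecutive subarcs $e_0,\dots,e_N$. The tree $\Gamma\cup e_0\cup e_N$
meets $\partial D$ in one point, so it does not separate $D$. Hence some embedded path joins
$\partial D$ to an interior point of $e_1$ and avoids this tree and $P$. Let $d$ be the part of this
path up to its first point $z$ on $c$. Then $z$ is interior to some $e_l$ with $0<l<N$.

Let $c'$ follow $d$ almost to $z$ and then run parallel to $c$, on the side from which $d$ arrives, to
the end of $c$. It meets $c$ only there, and it crosses $\Gamma$ exactly $N-l$ times. By induction it is
good with both signs. Apply Lemma 2 with $\cc=\{c'\}$ and with the sign demanded by the cancellation
rule. Up to isotopy, $c^*$ follows $c$ as far as $z$ and then follows $d$ backwards. It crosses $\Gamma$
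exactly $l$ times, so it is good with both signs. Therefore $c$ is good with both signs.

\smallskip
\emph{Step 6. Small sets.}
For $|P|<g-1$ use downward induction on $|P|$. Apply Lemma 2 to an arbitrary arc $c$, with $\cc$ any
negative arc of type $[2,2]$ that starts elsewhere. Then $c^*$ is an arc for a set with one more point,
so it is good with both signs, and so is $c$.
\end{proof}

\section{Two algebraic versions}

We now write the moves of Theorem 2 as words. Put
\[ a_{i,j}=\lambda_ja_i\lambda_j^{-1},\qquad
\tau_{j,l}=(\sigma_{j+1}\cdots\sigma_{l-1})^{-1}\sigma_j(\sigma_{j+1}\cdots\sigma_{l-1})\quad(j<l). \]
The braid $a_{i,j}$ pushes $p_j$ through the upper half-plane round $q_i$, and $\tau_{j,l}$ is the
positive half twist along the lower semicircle from $p_j$ to $p_l$. Define
\[ s_n=a_{2,n}^{-1}\,\sigma_n^{-1}\,a_{2,n}\in B_{g,n+1}, \]
and, for $n\geq g-1$,
\[ t_n=a_{1,n}\prod_{j=1}^{g-2}a_{g+1-j,\,j},\qquad
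s'_n=t_n^{-1}\Big(\sigma_n\prod_{j=1}^{g-2}\tau_{j,\,n+g-j}^{-1}\Big)t_n\in B_{g,n+g-1}. \]
The factors of each product commute, since their supports are disjoint. For $g=2$ we have simply
$s'_n=a_{1,n}^{-1}\sigma_na_{1,n}$.

\begin{thm}[First algebraic version: two stabilizations]
Two mixed braids have isotopic closures in $H_g$ if and only if they are related by the following
moves, where $\beta\in B_{g,n}$:
\begin{enumerate}
\item conjugation by $\omega,\sigma_1,\dots,\sigma_{n-1}$;
\item $\beta\sim\beta s_n$, for $n\geq1$;
\item $\beta\sim\beta s'_n$, for $n\geq g-1$.
\end{enumerate}
\end{thm}

\begin{proof}
The second move is the negative stabilization along $c_0a_{2,n}$, an arc of type $[2,2]$.

For the third move take $g-1$ arcs that descend vertically from $\partial D$ to the new points
$p_{n+1},\dots,p_{n+g-1}$. Continue them along nested lower semicircles, from $p_{n+1}$ to $p_n$ and
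from $p_{n+g-j}$ to $p_j$ for $1\leq j\leq g-2$. The braid $t_n$ prolongs these disjoint arcs along
disjoint loops, the first round $q_1$ and the others round $q_g,\dots,q_3$. The remaining points
$p_{g-1},\dots,p_{n-1}$ can be joined in $A$, avoiding the arcs, to the point of $\partial V$ above
$q_2$. So they lie in the main sector, and the third move is the stabilization along a $3$-fan.

The theorem now follows from Lemma 1 and Theorem 2.
\end{proof}

The second version uses nothing but moves that occur in Theorem 1.

\begin{thm}[Second algebraic version: $g+1$ Markov moves]
Two mixed braids have isotopic closures in $H_g$ if and only if they are related by conjugations by
the $\sigma_i$ and by the following moves from $B_{g,n}$ to $B_{g,n+1}$, where $\beta\in B_{g,n}$ and
$n\geq1$:
\begin{align*}
&(M_0)& \omega\,\sigma_1\cdots\sigma_{n-1}\,\beta&\ \sim\
\omega\,\sigma_1\cdots\sigma_{n-1}\sigma_n\,\beta,\\
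&(M_1)& \beta\,\sigma_{n-1}\cdots\sigma_1\,a_1&\ \sim\ \beta\,\sigma_n\sigma_{n-1}\cdots\sigma_1\,a_1,\\
&(M_i)& \beta\,\sigma_{n-1}^{-1}\cdots\sigma_1^{-1}a_i&\ \sim\
\beta\,\sigma_n^{-1}\sigma_{n-1}^{-1}\cdots\sigma_1^{-1}a_i,\qquad 2\leq i\leq g.
\end{align*}
The same holds if $(M_0)$ is replaced by conjugation by $\omega$.
\end{thm}

\begin{proof}
All these moves preserve the isotopy class of the closure. Suppose first that conjugation by $\omega$
is available. By Remark 2 and Lemma 1, the moves $(M_1),\dots,(M_g)$ give the stabilizations along all
positive arcs of type $[1,1]$ and all negative arcs of type $[i,i]$, $i\geq2$. Hence they give the
stabilizations along $3$-fans, and Theorem 2 proves the last sentence of the statement.

It remains to derive conjugation by $\omega$. Let now $\sim$ be generated by conjugation by the
$\sigma_i$ and by $(M_0),\dots,(M_g)$. We claim that, for $x=a_1\cdots a_j$,
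\begin{equation}\label{prod}
\beta\lambda_nx\ \sim\ \beta\lambda_{n+1}x\qquad\text{for all $n$ and all }\beta\in B_{g,n}.
\end{equation}
For $j=1$ this is $(M_1)$. Assume it for some $j<g$, and put $y=a_{j+1}$ and
$\rho_n=\sigma_1^{-1}\sigma_2\cdots\sigma_n$. We apply $(M_{j+1})$, and then use (\ref{rel}) and the
relations $\sigma_i\theta_{n+1}=\theta_{n+1}\sigma_{i+1}$ for $i<n$:
\begin{align*}
\beta\lambda_nxy\ &\sim\ \beta\lambda_nx\,\theta_n^{-1}\theta_{n+1}\,y
\ =\ \beta\lambda_n\theta_{n+1}(\sigma_1x\sigma_1^{-1})\,y\,\sigma_2\cdots\sigma_n\\
&=\ \beta\lambda_n\theta_{n+1}\,y\,\sigma_1x\,\rho_n\ =\ \beta\theta_{n+1}\,y\,\lambda_{n+1}x\,\rho_n
\ \sim\ \beta'\lambda_{n+1}x,
\end{align*}
where $\beta'=\rho_n\beta\theta_{n+1}y\in B_{g,n+1}$. The same calculation, with $\beta$ regarded as
an element of $B_{g,n+1}$, gives
\[ \beta\lambda_{n+1}xy\ \sim\ \rho_{n+1}\beta\theta_{n+2}\,y\,\lambda_{n+2}x\ =\
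\beta'\lambda_{n+2}x, \]
because $\sigma_{n+1}$ commutes with $\beta$. The two results are equivalent by (\ref{prod}) for
$\beta'$. This proves the claim, and in particular (\ref{prod}) holds for $x=\omega$.

Put $J_n=\lambda_n\omega\theta_n^{-1}$. In $J_{n+1}$ the last strand encircles all the others, so
$J_{n+1}$ commutes with $B_{g,n}$. Using (\ref{prod}), $(M_0)$ and conjugations by the $\sigma_i$ we
find, for all $\beta\in B_{g,n}$,
\begin{align*}
\beta J_n\ &\sim\ \beta\lambda_{n+1}\omega\theta_n^{-1}\ =\ \beta J_{n+1}\sigma_n^{-1}
\ =\ J_{n+1}\beta\sigma_n^{-1}\\
&\sim\ \omega\theta_{n+1}^{-1}\beta\lambda_n\ \sim\ \omega\theta_n^{-1}\beta\lambda_n\ \sim\ J_n\beta .
\end{align*}
So we may conjugate by $J_n$, and hence by $\omega=\lambda_n^{-1}J_n\theta_n$.
\end{proof}

\section{On the allowed conjugations}

One might hope to shorten these lists in two ways.
\begin{itemize}
\item[(1)] Can one conjugate by a group larger than $K_n$?
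\item[(2)] Can one use fewer stabilizations, or stabilizations that add fewer strands?
\end{itemize}
We answer both questions in the negative, for the following class of moves.

\begin{defn}
A \emph{move of weight $k\geq0$} on $B_{g,n}$ is a substitution $\beta\mapsto u\beta v$, with
$u,v\in B_{g,n+k}$ fixed, such that $\beta$ and $u\beta v$ have isotopic closures in $H_g$ for every
$\beta\in B_{g,n}$. It is \emph{one-sided} if $u=1$ or $v=1$.
\end{defn}

Theorem 6 of \cite{HL} considers conjugation by words in the $a_i$ alone, and singles out the powers
of $\omega$. The next theorem covers arbitrary mixed braids.

\begin{thm}
The moves of weight $0$ on $B_{g,n}$ are exactly the conjugations by elements of $K_n$. That is,
$(u,v)$ defines such a move if and only if $u\in K_n$ and $v=u^{-1}$.
\end{thm}

\begin{proof}
We know that $K$-conjugations are moves. Conversely, let $(u,v)$ define a move of weight $0$, and put
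$m=g+n$. We can close up the fixed strands outside $H_g$, inserting any pure braid $\phi\in B_g$ on the
way. Thus
\begin{itemize}
\item[$(*)$] for all $\beta\in B_{g,n}$ the ordinary closures of $\phi\beta$ and $\phi u\beta v$ are
isotopic in $S^3$, by an isotopy preserving the $g$ fixed components.
\end{itemize}
Recall that $B_m$ acts faithfully on the free group $F_m$, and hence acts on
$G^m=\mathrm{Hom}(F_m,G)$ for any group $G$, preserving the product of the entries. The tuples fixed by
a braid correspond to the homomorphisms from the group of its closure to $G$, the entries being the
images of meridians \cite{B}.

With $\phi=\beta=1$ we see that $uv$ closes to the $m$-component unlink. It is well known that this
forces $uv=1$: by counting homomorphisms, $uv$ fixes all of $G^m$ for every finite $G$, and $F_m$ is
residually finite.

Let $T$ be the full twist on the fixed strands, that is, the Dehn twist along $\partial V$. Let
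$\Delta^2$ be the full twist on all $m$ strands, and put $T'=uTu^{-1}$. Then
$T^{-1}\Delta^2\in B_{g,n}$. Applying $(*)$ to $\phi=T^l$ and $\beta=(T^{-1}\Delta^2)^l$, we see that
the pure braids
\begin{equation}\label{twists}
\Delta^{2l}\qquad\text{and}\qquad\Delta^{2l}\,T^l\,(T')^{-l}
\end{equation}
have isotopic closures for every $l$. We shall deduce that $T=T'$.

Suppose not. Then some non-trivial word $W\in F_m$ takes the value $1$ on every tuple at which the
actions of $T$ and $T'$ agree. Free groups are residually finite $2$-groups, and every finite $2$-group
embeds in a group of upper unitriangular matrices over $\mathbb F_2$. So, for some $d$, we have
$W\neq1$ on a tuple of unitriangular $d\times d$ matrices. Consider, over the algebraic closure of
$\mathbb F_2$, all tuples $(z_1,\dots,z_m)$ of invertible upper triangular $d\times d$ matrices with
$z_1,\dots,z_g$ unitriangular. They form an irreducible variety. The conditions
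\[ W(z_1,\dots,z_m)\neq1,\qquad\qquad z_1\cdots z_m\text{ has distinct diagonal entries} \]
define two non-empty open subsets, the second because $m>g$. So some tuple satisfies both. Its entries
lie in a finite field $\mathbb K$ of characteristic $2$.

Let $G$ be the group of invertible upper triangular $d\times d$ matrices over $\mathbb K$. Let
$X\subset G^m$ consist of the tuples whose first $g$ entries are unitriangular and whose product has
distinct diagonal entries. Passing to the diagonal is a homomorphism from $G$ to an abelian group.
Therefore $X$ is preserved by pure braids and by $B_{g,n}$. For the same reason, the number of points of
$X$ fixed by a pure braid depends only on its oriented closure, with the fixed components marked.

Take $l=|\mathbb K|-1$. For a tuple in $X$ the product is diagonalizable over $\mathbb K$, so its $l$th
power is $1$. Since $\Delta^2$ conjugates a tuple by its product, $\Delta^{2l}$ fixes every point of
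$X$. Hence so does the second braid in (\ref{twists}), and $T^l=(T')^l$ on $X$. Now $T$ conjugates
$z_1,\dots,z_g$ by their product, which is unitriangular. So the orders of $T$ and of its conjugate $T'$
on $X$ are powers of $2$. As $l$ is odd, $T=T'$ on $X$. This contradicts the presence in $X$ of a tuple
with $W\neq1$.

Thus $u$ commutes with the Dehn twist $T$, and so it preserves the isotopy class of the essential curve
$\partial V$, see \cite[Section 3.3]{FM}. Represent $u$ by a homeomorphism fixing $\partial V$
pointwise. After moving a power of $T$ into $V$, its restriction to $A$ is a braid in $A$. So $u$ is the
product of a braid on the fixed strands and an element of $K_n$. Erasing the moving strands shows that
the first factor is trivial.
\end{proof}

\section{On the number of stabilizations}

In Markov's theorem $\beta\sim\beta\sigma_n$ counts as one move, although it involves all $n$. In
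order to count in the same way we make the following definition.

\begin{defn}
A \emph{rule of weight $k$} is a sequence of moves $\beta\mapsto u_n\beta v_n$ of weight $k$ on
$B_{g,n}$, $n\geq n_0$, each obtained from the next by erasing a strand. This means that, for some
$j\leq n+1$, the strand of $u_{n+1}v_{n+1}$ passing through $p_j$ between the two factors begins and
ends at the same position, and that erasing it turns $u_{n+1},v_{n+1}$ into $u_n,v_n$.
\end{defn}

Theorem 3 uses two rules, of weights $1$ and $g-1$. The moves $(M_0),\dots,(M_g)$ are $g+1$ one-sided
rules of weight $1$. In each case one erases a strand that takes no part in the half twists.

\begin{thm}[Optimality]
Let $\mathcal S$ be a set of rules of positive weight.
\begin{enumerate}
\item If $\mathcal S$ and the moves of weight $0$ relate any two mixed braids with isotopic closures,
then $\mathcal S$ has at least two members, and their weights add up to at least $g$.
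\item If the rules are one-sided, and $\mathcal S$ and the conjugations by the $\sigma_i$ relate any two
mixed braids with isotopic closures, then the weights add up to at least $g+1$.
\end{enumerate}
\end{thm}

The proof keeps track of the positions of the closing arcs along the link. Let $D_0$ be the part of
$D$ to the right of a vertical line separating $V$ from $p_1$. The closing arcs lie over $D_0$. A path
in $H_g$ with ends over $D_0$ has a class in the free group
$F=\pi_1(\Sigma,D_0)=\langle a_1,\dots,a_g\rangle$.

Consider a move $\beta\mapsto u\beta v$ of weight $k$ on $B_{g,n}$. Removing the $n$ strands of $\beta$
from $\widehat{u\beta v}$ leaves $n$ \emph{return arcs}, and perhaps some closed curves, all independent
of $\beta$. Choose $\beta$ so that each return arc closes up with a single strand. Since $\widehat\beta$
has at most $n$ components, with equality only for pure $\beta$, there are no closed curves and this
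$\beta$ is pure. So the $j$th return arc $\gamma_j$ leads from the $j$th position at the bottom of
$\beta$ to the $j$th position at its top. Taking $\beta=1$, we see that its class in $F$ is trivial.

For each closing arc on $\gamma_j$ take the class $w\in F$ of the part of $\gamma_j$ preceding it, and
let $E_j$ be the set of the cosets $w\om$ so obtained. The non-trivial cosets in
$E_1\cup\dots\cup E_n$ are the \emph{steps} of the move.

\begin{lem}
If $n\geq2$, then every $E_j$ contains the trivial coset. Consequently a move of weight $k$ has at most
$k$ steps, and all moves of a rule with $n\geq2$ have the same steps.
\end{lem}

\begin{proof}
Choose $i\neq j$. Let $\beta_0=1$, and let $\beta_1=\lambda_i\omega\lambda_i^{-1}$, drawn so that the
$i$th strand goes round $\partial V$ and the others are vertical. Place $\beta_t$ at the middle height
of the closure of $u\beta_tv$, for $t=0,1$. The component $U$ formed by $\gamma_j$ and the $j$th strand
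is the same curve in both closures. Let $L_t$ be the component through the $i$th strand. Every
null-homotopic component of $\widehat{\beta_t}$ bounds a disc missing the other components. Hence $U$
bounds a disc missing $L_0$, and also a disc missing $L_1$. Put $C=\partial V\times\{\frac12\}$. In
$H_g\setminus U$ the curves $L_0$ and $L_1$ are freely homotopic to $\ell$ and $\ell C$, for a loop
$\ell$ based on $C$ and null-homotopic in $H_g$.

Let $\widetilde H$ be the covering of $H_g$ belonging to the subgroup $\om=\pi_1(A\times[0,1])$. It
contains a distinguished homeomorphic lift $\widetilde A\times[0,1]$ of $A\times[0,1]$. Let
$\widetilde U$ be the closed lift of $U$ whose $j$th strand lies there. Since $H_2(\widetilde H)=0$,
intersection with any disc bounded by $\widetilde U$ defines one and the same linking number
$H_1(\widetilde H\setminus\widetilde U)\to\mathbb Z$. The loops $\ell$ and $\ell C$ lift to loops based
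on $\widetilde A\times\{\frac12\}$. Lifting the two homotopies and the two discs, we see that both lifts
have linking number $0$. Hence the lift of $C$, which is the inner boundary of
$\widetilde A\times\{\frac12\}$, has linking number $0$. So has the outer boundary, as it lies in
$\partial\widetilde H$.

It follows that $\widetilde U$ has algebraic intersection number $0$ with the annulus
$\widetilde A\times\{\frac12\}$. It crosses this annulus downwards along the $j$th strand, so it must
also cross it upwards. This can only happen on a closing arc, and for that closing arc $w\in\om$.

As there are $n+k$ closing arcs in all, at most $k$ of them give a step. Finally, the strand erased in
Definition 7 belongs to a return arc with a single closing arc, which gives no step. Erasing it does not
change the sets $E_j$ of the other return arcs.
\end{proof}

\begin{proof}[Proof of Theorem 6]
We consider only braids that close to the two-component unlink. They have $n\geq2$ moving strands, so
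Lemma 3 applies to every move between them.

On a component of $\widehat\beta$ choose a starting point over $D_0$. Suppose that the component runs
through the closing arcs $j_1,\dots,j_l$, and let $w_1,\dots,w_l\in F$ be the classes of the paths from
the starting point to these arcs. As the component is null-homotopic, the set
$\Pi=\{w_1\om,\dots,w_l\om\}$ is well defined up to left translation by $F$. The return arcs of a move
have trivial class, so the corresponding component of $\widehat{u\beta v}$ has the set
\[ \Pi'=w_1E_{j_1}\cup\dots\cup w_lE_{j_l}. \]
By Lemma 3, $\Pi\subset\Pi'$, and every element of $\Pi'\setminus\Pi$ has the form $w_ie$ for a step $e$.

Suppose that the weights add up to less than $g$. By Lemma 3 there are at most $g-1$ steps altogether,
since moves of weight $0$ have none. The homomorphisms $f\colon F\to\mathbb R$ with $f(\omega)=0$ are
defined on cosets, and they form a vector space of dimension $g-1$. Evaluation on the steps is
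therefore either not injective, or bijective.

In the first case take $f\neq0$ vanishing on all steps. Then $f(\Pi')=f(\Pi)$. So the property
\begin{center}
\emph{for each component, $f$ is constant on $\Pi$}
\end{center}
is preserved by all the moves and their inverses. In the second case take $f$ equal to $-1$ on all
steps. Then $f$ attains its maximum on $\Pi'$ at the same points as on $\Pi$. So the property
\begin{center}
\emph{for each component, $f$ attains its maximum on $\Pi$ at one point only}
\end{center}
is preserved by all the moves and their inverses.

The identity of $B_{g,2}$ has both properties. For any word $w$ in the $a_i$, the braid
$w\sigma_1w^{-1}\in B_{g,3}$ also closes to the two-component unlink: it arises from $1\in B_{g,1}$ by
a Markov move and the addition of a free strand. One of its components has $\Pi=\{\om,w\om\}$. In the
first case choose $w$ with $f(w)\neq0$. In the second choose $w=a_1a_2a_1^{-1}a_2^{-1}$, for which
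$f(w)=0$ and $w\notin\om$. In each case the property fails, so the two braids are not related. Hence the
weights add up to at least $g$. If $\mathcal S$ had a single member, its weight $k$ would be at least
$2$, and the number of strands modulo $k$ would be an isotopy invariant. This contradicts Theorem 1,
and the first part is proved.

For the second part use elements of $F$ in place of cosets throughout. Then $1\in E_j$ is immediate. If
$v=1$ it comes from the first closing arc on $\gamma_j$, and if $u=1$ from the last one. For a
conjugation by $\sigma_i$ all of $\gamma_j$ lies over $D_0$. The homomorphisms $F\to\mathbb R$ form a
space of dimension $g$, so the same argument excludes total weight at most $g$.
\end{proof}

\begin{rem}
The classical moves $\beta\sim\beta\sigma_n^{\pm1}$ have no steps. So the bounds $g$ and $g+1$ remain
valid if these moves are allowed in addition and are not counted. In particular they do not suffice,
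even together with all allowed conjugations (compare Remark 5 of \cite{HL}). Uniformity in $n$ was used
only to count steps: an arbitrary collection of moves that generates isotopy has at least $g$ different
steps.
\end{rem}

\section{Conditions for Markov functionals}

In Section 6 of \cite{HL} invariants of links in $H_g$ are sought among linear maps on the group rings
of the $B_{g,n}$ that obey a Markov condition for all pairs $\beta_1,\beta_2$. Theorem 4 reduces this
condition to $g+1$ identities in a single braid.

\begin{cor}
Let $\Lambda$ be a commutative ring, let $z_+,z_-$ be units of $\Lambda$, and let
$\mu_n\colon\Lambda B_{g,n}\to\Lambda$ be linear maps, invariant under conjugation by the $\sigma_i$.
Then
\[ \mu_{n+1}(\beta_1\sigma_n^{\pm1}\beta_2)=z_\pm\,\mu_n(\beta_1\beta_2) \]
holds for all $n$ and all $\beta_1,\beta_2\in B_{g,n}$ as soon as it holds for the moves
$(M_0),\dots,(M_g)$.
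\end{cor}

\begin{proof}
For $\beta\in B_{g,n}$, with exponent sum $e$ in $B_{g+n}$, put
\[ \mathcal L(\beta)=z_+^{-\lfloor(n+e)/2\rfloor}\,z_-^{-\lfloor(n-e)/2\rfloor}\,\mu_n(\beta). \]
The stated identity holds for a given Markov move exactly when that move preserves $\mathcal L$. By
hypothesis and Theorem 4, $\mathcal L$ is an isotopy invariant of the closure. So every Markov move
preserves it.
\end{proof}

\end{document}
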